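\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Imperfect bonding interfaces in general microstructures]{Optimal gradient estimates for imperfect bonding interfaces in general microstructures: two balls are extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider composites in $\bR^n$ with imperfect bonding interfaces of low conductivity type and bonding parameter $\gamma$. The inclusions are perfect conductors, and our only geometric assumption is that each is a union of balls of radius $R$. They may be arbitrarily many, nonconvex, nonsmooth, and in contact. Let $\alpha>0$ solve $\alpha(\alpha+n-1)=2R/\gamma$. If $\gamma>2R/n$, we prove that the potential is $C^\alpha$ in the matrix and that its gradient is $O(d^{(\alpha-1)/2})$, where $d$ is the distance to the inclusions. If $\gamma\le 2R/n$, the potential is log-Lipschitz. The constants depend only on $n$ and $\gamma/R$, and two touching balls attain the exponents. This gives the optimal H\"older exponent for the Robin problem under the exterior ball condition. For disjoint $C^{1,1}$ inclusions of any shape, with finite or infinite conductivities, we show that the gradient is bounded independently of their number and distances when $\gamma<2R/n$. The proof uses neither flattening nor dimension reduction.
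\end{abstract}

\maketitle

\section{Introduction and Main results}

In a densely packed composite, the electric field between neighboring inclusions can be far larger than the applied field. Since Keller's work \cite{Keller}, this effect has been studied mainly on a model consisting of two smooth convex inclusions at a small distance $\varepsilon$. For perfectly bonded inclusions, the field is bounded when the conductivities stay away from $0$ and $\infty$ \cite{LV,LN}, and the optimal blow-up rates are known for perfect conductors and for insulators \cite{AKL,BLY1,BLY2,DLY}. See the survey \cite{DY}.

A real microstructure contains much more than isolated necks. Particles may be nonconvex, may run close to each other along curves or patches, and may fuse into aggregates with crevices, narrow throats, and closing pores. The variational bounds of \cite{TR,LipVer} control the energy of composites with interfacial resistance, but they do not control the local field. It is therefore natural to ask whether the two-inclusion model captures the worst concentration that can occur. We show that, for imperfect interfaces, it does.

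We first describe the problem. Let $n\ge2$, let $\Omega\subset\bR^n$ be a bounded Lipschitz domain, let $D_1,\dots,D_N\Subset\Omega$ be disjoint open sets, and put $\widetilde\Omega=\Omega\setminus\bigcup_j\overline{D_j}$. For perfect conductors with interfaces of low conductivity type, the potential solves
\begin{equation}\label{global}
\begin{cases}
\Delta u=0&\text{in }\widetilde\Omega,\\
u+\gamma\partial_\nu u=U_j&\text{on }\partial D_j,\quad j=1,\dots,N,\\
\int_{\partial D_j}\partial_\nu u\,d\sigma=0&j=1,\dots,N,\\
u=\varphi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\gamma>0$ is the bonding parameter, $\nu$ is the unit normal pointing into $D_j$, and the constants $U_j$ are part of the unknown. The associated energy is
\begin{equation}\label{energy}
I[u]=\int_{\widetilde\Omega}|\nabla u|^2+\gamma^{-1}\sum_j\int_{\partial D_j}|u-U_j|^2 .
\end{equation}
If $D_j$ has a finite conductivity $k_j$, then $u$ is also harmonic in $D_j$, and the interface conditions are
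\begin{equation}\label{transmission}
\partial_\nu u|_+=k_j\,\partial_\nu u|_-=-\gamma^{-1}(u|_+-u|_-)\quad\text{on }\partial D_j,
\end{equation}
where $+$ refers to the matrix and $-$ to the inclusion.

Fukushima, Ji, Kang, and Li \cite{FJKL} found that the field between two equal disks, loaded along the line of centers, stays bounded as $\varepsilon\to0$. They conjectured that imperfect bonding prevents blow-up in general. Dong, Yang, and Zhu \cite{DYZ1} proved this for two relatively strictly convex conductors when $\gamma$ is small, and disproved it when $\gamma$ is large. For an umbilical gap, whose width is $\varepsilon+\mu|x'|^2+O(|x'|^{2+\sigma})$, and for solutions odd in a tangential variable, they found the threshold $\gamma=1/\mu$. Dong, Li, and Zhao \cite{DLZ} gave an explicit range of small $\gamma$ for two strictly convex conductors, with the optimal dependence on $\gamma$ as $\gamma\to0$.

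The best results for general data are in two further papers of Dong, Yang, and Zhu, which also allow finite conductivities. For an umbilical gap, they showed in \cite{DYZ2} that the gradient is bounded if $\gamma<2/(n\mu)$, and that
\begin{equation}\label{known}
|\nabla u|\le C(\varepsilon+|x'|^2)^{(\alpha_0-1)/2},\qquad \alpha_0(\alpha_0+n-1)=\frac{2}{\mu\gamma},\quad\alpha_0>0,
\end{equation}
if $\gamma>2/(n\mu)$. In \cite{DYZ3} they showed that two equal balls attain this rate. These proofs flatten a single neck between two graphs, average across it, and separate variables in the resulting equation.

For the Robin problem in rough domains, boundedness of solutions is known in great generality \cite{Dan}, positivity at cusps is studied in \cite{BBC,BGN}, and H\"older continuity with a nonexplicit exponent is known in one-sided NTA domains \cite{DDEMM}. The matrix of a dense composite is not uniformly of this last type.

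Our only standing assumption is the following.
\begin{equation}\label{H}
\text{The sets $D_j$ are pairwise disjoint, and each is a union of open balls of radius $R$.}
\end{equation}
This is a one-sided curvature bound. It allows arbitrary aggregates of overlapping balls of radii at least $R$, and it allows different inclusions to touch. We set
\begin{equation}\label{alpha}
\alpha:=\frac{-(n-1)+\sqrt{(n-1)^2+8R/\gamma}}{2}.
\end{equation}
Thus $\alpha(\alpha+n-1)=2R/\gamma$, and $\alpha<1$ exactly when $\gamma>2R/n$. This is the exponent in \eqref{known} for two balls of radius $R$. We obtain three results.
\begin{enumerate}[1.]
\item \underline{Estimates for every microstructure}: Under \eqref{H} alone, the potential is $C^\alpha$ in the matrix when $\alpha<1$, and log-Lipschitz when $\alpha\ge1$. The constants depend only on $n$ and $\gamma/R$.
\item \underline{A shape-independent criterion for bounded fields}: For disjoint $C^{1,1}$ inclusions, the field is bounded when $\gamma<2R/n$, whatever their number, shapes, and distances. Finite conductivities are allowed.
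\item \underline{Extremality of two balls}: Two balls of radius $R$ attain the exponents. No configuration satisfying \eqref{H} has a worse exponent than this one.
\end{enumerate}

We write
\[
M:=\bR^n\setminus\bigcup_j\overline{D_j},\qquad d_j(x):=\dist(x,D_j),\qquad d:=\min_j d_j .
\]
Let $\Gamma$ be the set of points of $\partial M$ near which $M$ is, in suitable coordinates, the region above a Lipschitz graph. We study the local problem
\begin{equation}\label{local}
\begin{cases}
\Delta u=F&\text{in }M\cap B,\\
u+\gamma\partial_\nu u=U&\text{on }\Gamma\cap B,
\end{cases}
\end{equation}
where $B$ is a ball and $U=U_j$ on $\Gamma\cap\partial D_j$. In this problem the $D_j$ may be unbounded. A \emph{test function} is a function in $H^1(M)$ that vanishes outside a compact subset of $(M\cup\Gamma)\cap B$. A \emph{solution} is a bounded function on $M\cap B$ that is of class $H^1$ near each point of $(M\cup\Gamma)\cap B$ and satisfies
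\[
\int_M\nabla u\cdot\nabla\zeta+\gamma^{-1}\int_\Gamma(u-U)\zeta=-\int_MF\zeta
\]
for all test functions $\zeta$. Differential inequalities are understood in the same way, with $\zeta\ge0$. Nothing is prescribed on $\partial M\setminus\Gamma$, which contains the cusps and the contact points.

In this generality, we impose the interface conditions in \eqref{global} and take the surface integrals in \eqref{energy} on $\Gamma\cap\partial D_j$. For Lipschitz $\varphi$, truncation and the direct method give a minimizer of \eqref{energy} for which $u$ and all $U_j$ lie between $\inf\varphi$ and $\sup\varphi$. It solves \eqref{local} with $F=0$ in every ball $B\subset\Omega$.

Here is the main theorem.

\begin{theorem}\label{thm1}
Let $n\ge2$ and $\gamma>0$, and assume \eqref{H}. Let $u$ be a solution of \eqref{local} in $B_{2R}$ with constants $U_j$ and bounded $F$, and put
\[
\Lambda:=\|u\|_{L^\infty}+R^2\|F\|_{L^\infty}+\max\{|U_j|:\ D_j\cap B_{2R}\ne\emptyset\}.
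\]
There is a constant $C$, depending only on $n$ and $\gamma/R$, such that the following holds for all distinct $x,y\in M\cap B_R$.
\begin{itemize}
\item If $\gamma>2R/n$, then
\begin{equation}\label{est1}
|u(x)-u(y)|\le C\Lambda\Big(\frac{|x-y|}{R}\Big)^{\alpha},\qquad
|\nabla u(x)|\le \frac{C\Lambda}{R}\Big(\frac{d(x)}{R}\Big)^{\frac{\alpha-1}2}.
\end{equation}
\item If $\gamma\le 2R/n$, then
\begin{equation}\label{est2}
\begin{aligned}
|u(x)-u(y)|&\le C\Lambda\frac{|x-y|}{R}\log\Big(2+\frac R{|x-y|}\Big),\\
|\nabla u(x)|&\le \frac{C\Lambda}{R}\log\Big(2+\frac R{d(x)}\Big).
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

On the midplane between two balls, $d$ is comparable to $\varepsilon+|x'|^2$, so \eqref{est1} agrees there with \eqref{known}.

With a single inclusion, Theorem \ref{thm1} becomes a statement about the Robin problem. Recall that a uniform exterior ball condition gives Lipschitz continuity for the homogeneous Dirichlet problem. The next result is the counterpart of this classical fact.

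\begin{corollary}\label{cor1}
Let $G\subset\bR^n$ be a bounded open set such that every point of $\partial G$ lies on the boundary of an open ball of radius $R$ disjoint from $G$. Suppose that $u$ and $\Delta u$ are bounded in $G$, and that $u$ is an $H^1$ weak solution of the boundary condition $u+\gamma\partial_\nu u=0$ near every point at which $G$ is a Lipschitz domain. Then \eqref{est1} or \eqref{est2}, according to the value of $\gamma$, holds throughout $G$, with $d=\dist(\cdot,\partial G)$ and $\Lambda=\|u\|_{L^\infty}+R^2\|\Delta u\|_{L^\infty}$. In particular, $u\in C^\alpha(\overline G)$ if $\gamma>2R/n$.
\end{corollary}

For our second result, we exclude edges and contacts by assuming in addition that, for some $R_0>0$,
\begin{equation}\label{H2}
\begin{gathered}
\text{the sets $\overline{D_j}$ are pairwise disjoint, and every point of $\partial D_j$ lies on}\\
\text{the boundary of an open ball of radius $R_0$ disjoint from $D_j$.}
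\end{gathered}
\end{equation}
These balls may meet the other inclusions, so \eqref{H2} places no lower bound on the distances. Together, \eqref{H} and \eqref{H2} say that each $D_j$ is uniformly $C^{1,1}$. Let $h(x)$ be the minimum of $R$ and the distance from $x$ to the second nearest inclusion.

\begin{theorem}\label{thm2}
Let $n\ge2$, $\gamma>0$, $k_0>0$, and $k_j\in[k_0,\infty]$. Assume \eqref{H} and \eqref{H2}. Let $u$ be bounded and piecewise $H^1$ in $B_{2R}$, and harmonic in $M\cap B_{2R}$ and in each $D_j\cap B_{2R}$. In $B_{2R}$, suppose that \eqref{transmission} holds if $k_j<\infty$, and that $u=U_j$ in $D_j$ and $u|_++\gamma\partial_\nu u|_+=U_j$ on $\partial D_j$ for a constant $U_j$ if $k_j=\infty$. There is a constant $C$, depending only on $n$, $\gamma/R$, $R_0/R$, and $k_0$, such that the following holds for $x\in M\cap B_R$.
\begin{itemize}
\item If $\gamma<2R/n$, or if $\gamma=2R/n$ and all $k_j=\infty$, then
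\begin{equation}\label{est3}
|\nabla u(x)|\le CR^{-1}\|u\|_{L^\infty(B_{2R})}.
\end{equation}
\item If $\gamma>2R/n$, then
\begin{equation}\label{est4}
|\nabla u(x)|\le CR^{-1}\|u\|_{L^\infty(B_{2R})}\big(h(x)/R\big)^{\frac{\alpha-1}{2}}.
\end{equation}
\end{itemize}
In $D_j\cap B_R$, estimate \eqref{est3} holds for every $\gamma>0$.
\end{theorem}

If the inclusions are at least $\varepsilon\le R$ apart, then $h\ge\varepsilon/2$. Hence no such configuration has a blow-up rate above $\varepsilon^{(\alpha-1)/2}$. Below the threshold, the peak field is controlled by the energy, so the variational bounds mentioned above do give information on local fields.

\begin{corollary}\label{cor2}
Assume \eqref{H}, \eqref{H2}, and $\gamma\le2R/n$. Let $u$ solve \eqref{global}, and let $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>6R\}$. Then
\[
\int_{\Omega'}\|\nabla u\|^2_{L^\infty(\widetilde\Omega\cap B_R(x))}\,dx\le C\,I[u],
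\]
where $C$ depends only on $n$, $\gamma/R$, and $R_0/R$.
\end{corollary}

Our last result identifies an extremal configuration.

\begin{theorem}\label{thm3}
Let $n\ge2$, $\gamma>2R/n$, $D_1=B_R(Re_n)$, and $D_2=B_R(-Re_n)$. There is a solution of \eqref{local} in $B_{2R}$, with $F=0$ and $U_1=U_2=0$, such that $C^{-1}|x|^\alpha\le u(x)\le C|x|^\alpha$ for $x\in M$ near the origin. Consequently, neither exponent in \eqref{est1} can be improved, and \eqref{est2} fails for every $\gamma>2R/n$.
\end{theorem}

\begin{remark}
Theorem \ref{thm3} is a simple local analogue, for touching balls, of \cite[Theorem 1.1 and Remark 1.2]{DYZ3}. That result concerns two balls of radius $R$ at distance $\varepsilon$ in $B_{5R}$, with a common conductivity in $(0,\infty]$ and $\gamma>2R/n$. It provides a smooth $\varphi$ for which $\|\nabla u\|_{L^\infty}\ge c\,\varepsilon^{(\alpha-1)/2}$ in the gap for all small $\varepsilon$. Thus the threshold and the rate in Theorem \ref{thm2} are optimal as well. By \cite[Theorem 1.2]{DYZ2}, estimate \eqref{est3} fails when $n=2$, $\gamma=R$, and the conductivities are finite.
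\end{remark}

\begin{remark}
Optimality refers to the class \eqref{H}. A particular configuration may have a better exponent, as \eqref{known} shows for balls of unequal radii. We do not claim that the logarithm in \eqref{est2} is optimal, and we do not track the constants as $\gamma\to0$.
\end{remark}

\begin{remark}\label{rem:ins}
The method also applies to insulators. If $u$ is bounded and harmonic in $M\cap B_{2R}$ and $\partial_\nu u=0$ on $\Gamma\cap B_{2R}$, then \eqref{H} alone gives $|\nabla u|\le C(n)\|u\|_{L^\infty}(Rd)^{-1/2}$ in $M\cap B_R$. This is a version, for general microstructures, of the $\varepsilon^{-1/2}$ bound in \cite{BLY2}.
\end{remark}

The proof rests on a length $\delta(x)$, defined in \eqref{delta}, that plays the role of $(\varepsilon+|x'|^2)^{1/2}$ in an arbitrary geometry. At distances from $x$ larger than $\delta(x)$, the matrix is essentially no thicker than the gap between two balls, and one barrier gives decay with the two-ball exponent. At smaller distances, the matrix is star-shaped with a margin that outweighs the curvature of its boundary. This yields a Lipschitz estimate for the Neumann problem, and the Robin term becomes a perturbation. A concavity argument shows that there is no third regime, so we never have to classify the singularities of $\partial M$.

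The paper is arranged as follows. Section \ref{sec2} contains the geometric facts and a comparison principle. Sections \ref{sec3} and \ref{sec4} treat the scales above and below $\delta$, respectively. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec5}, \ref{sec6}, and \ref{sec7}. One elementary geometric lemma is proved in the Appendix.

\section{Preliminary}\label{sec2}

By scaling, we assume from now on that $R=1$. Let $\cC_j$ be the closed set of centers of the open unit balls contained in $D_j$, and let $\cC=\bigcup_j\cC_j$. Centers belonging to different inclusions are at least $2$ apart. Define on $\bR^n$
\[
P_j(x):=\min_{c\in\cC_j}\frac{|x-c|^2-1}{2},\qquad P:=\min_jP_j .
\]
Then $M=\{P>0\}$, and $P_j=d_j+d_j^2/2$ in $\overline M$. For every $x_0$, the function $P(x)-|x-x_0|^2/2$ is a minimum of affine functions, so it is concave. Where $P$ is differentiable, $\nabla P(x)=x-c$ with $c$ the nearest center. Hence
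\begin{equation}\label{eik}
|\nabla P|^2=1+2P\quad\text{a.e.},\qquad \Delta P\le n\quad\text{in the sense of distributions}.
\end{equation}
Let $x\in\partial M$, and let $c\in\cC$ satisfy $|x-c|=1$. Expanding $2P(y)\le|y-c|^2-1$ gives
\begin{equation}\label{key}
(c-x)\cdot(x-y)\ge P(y)-\tfrac12|x-y|^2\quad\text{for all }y\in\bR^n.
\end{equation}
At almost every $x\in\Gamma$ there is a tangent plane, and then $c-x=\nu(x)$.

\begin{lemma}\label{lem:green}
We have $\sigma(\Gamma\cap B_1(x))\le C(n)$ for every $x$. Moreover, for every test function $\zeta\ge0$,
\begin{equation}\label{green}
\int_M\nabla P\cdot\nabla\zeta\ge-n\int_M\zeta-\int_\Gamma\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $y,z\in\Gamma$ satisfy $|y-z|\le1/2$ and have normals within $1/4$ of a unit vector $e$. Applying \eqref{key} at both points, we get $|e\cdot(y-z)|\le|y-z|/2$. Hence, up to a null set, $\Gamma\cap B_1(x)$ is covered by $C(n)$ graphs with Lipschitz constant at most $1$. This proves the first assertion.

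Let $P^\tau$ be the mollification of $P$ at scale $\tau$. By \eqref{eik}, $\Delta P^\tau\le n$ everywhere and $|\nabla P^\tau|\le1+\tau$ on $\partial M$. We apply Green's formula to $P^\tau$ and $\zeta$, and let $\tau\to0$ to obtain \eqref{green}.
\end{proof}

We now introduce the basic length scale
\begin{equation}\label{delta}
\delta(x):=\sup_{y\in\bR^n}\Big(\sqrt{2P(y)_+}-|y-x|\Big).
\end{equation}
Since $\sqrt{2P_+}\le\dist(\cdot,\cC)$, the supremum is finite. The function $\delta$ is the smallest $1$-Lipschitz majorant of $\sqrt{2P_+}$. For $x\in\overline M$ and $y\in\bR^n$, we have
\begin{equation}\label{thin}
\sqrt{2d(x)}\le\delta(x)\le1+d(x),\qquad 2P(y)\le\big(|y-x|+\delta(x)\big)^2 .
\end{equation}
The last inequality says that $M$ is thin above the scale $\delta$. The next lemma describes $M$ below this scale.

\begin{lemma}\label{lem:star}
Let $x_0\in\overline M$, $\delta=\delta(x_0)>0$, and $0<s\le\delta/32$. There is a point $y_s$ with $|y_s-x_0|\le s/8$ such that
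\begin{equation}\label{star}
(c-x)\cdot(x-y_s)\ge q_s:=\max\Big\{\frac{d(x_0)}2,\frac{\delta s}{32}\Big\}\ge s^2
\end{equation}
whenever $x\in\partial M\cap B_s(x_0)$, $c\in\cC$, and $|x-c|=1$. Moreover, $\Gamma=\partial M\cap\{\delta>0\}$.
\end{lemma}

\begin{proof}
The function $Q(x)=P(x)-|x-x_0|^2/2$ is concave, and $Q(x_0)\ge d(x_0)\ge0$. Let $y_s$ maximize $Q$ on $\overline{B_{s/8}(x_0)}$. By \eqref{delta}, there is a point $y$, at distance $t$ from $x_0$, such that $2P(y)\ge(t+\delta/2)^2$. That is,
\[
Q(y)\ge t\delta/2+\delta^2/8 .
\]
If $t\le s/8$, then $Q(y_s)\ge\delta^2/8\ge\delta s/16$. If $t>s/8$, then concavity along the segment $[x_0,y]$ gives $Q(y_s)\ge\frac{s}{8t}Q(y)\ge\delta s/16$. In both cases $Q(y_s)\ge2q_s$. Since $P\ge Q$ and $|x-y_s|^2/2\le s^2\le q_s$, inequality \eqref{star} follows from \eqref{key}.

Suppose that $x_0\in\partial M$ and $\delta(x_0)>0$. As $x\to x_0$, the nearest centers of $x$ accumulate only at nearest centers of $x_0$. Thus \eqref{star} with $x=x_0$ shows that $\nabla P\cdot(y_s-x_0)\ge q_s/2$ a.e.\ near $x_0$. Therefore $\{P>0\}$ is the region above a Lipschitz graph near $x_0$, and $x_0\in\Gamma$. Conversely, if $x_0\in\Gamma$, then $M$ contains a truncated cone with vertex $x_0$. On its axis and near $x_0$, $P(y)$ is at least a positive multiple of $|y-x_0|$. Hence $\delta(x_0)>0$.
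\end{proof}

Next we show that bounded solutions do not see the set $\partial M\setminus\Gamma$.

\begin{lemma}\label{lem:comp}
Let $z$ be bounded in $M\cap B$ and nonpositive near $\partial B$. Suppose that $\Delta z\ge F$ in $M\cap B$ and $z+\gamma\partial_\nu z\le0$ on $\Gamma\cap B$ in the weak sense, where $F$ is positive and continuous. Then $z\le0$.
\end{lemma}

\begin{proof}
For small $t>0$, let $\eta_t=\min\{1,(\delta/t-1)_+\}$. By Lemma \ref{lem:star}, $\eta_t^2z_+$ is a test function. Using it, we get
\[
\int_{M\cap B}F\eta_t^2z_+\le\int_{M\cap B}z_+^2|\nabla\eta_t|^2\le Ct^{-2}\big|M\cap B\cap\{t\le\delta\le2t\}\big|.
\]
Since $\eta_t\to1$ in $M$, it suffices to show that the right-hand side tends to zero.

Choose a Lipschitz function $0\le\xi\le1$ that equals $1$ on $B\cap\{t\le\delta\le2t\}$, is supported in $2B\cap\{t/2\le\delta\le4t\}$, and satisfies $|\nabla\xi|\le C/t$. On its support, $P\le8t^2$. We take $\zeta=\xi^2(8t^2-P)$ in \eqref{green} and use \eqref{eik} to obtain
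\[
\int_M\xi^2\le Ct^2\int_M\big(\xi|\nabla\xi|+\xi^2\big)+8t^2\int_\Gamma\xi^2 .
\]
By Young's inequality, for small $t$,
\[
t^{-2}\int_M\xi^2\le C\big|M\cap2B\cap\{\delta\le4t\}\big|+C\sigma\big(\Gamma\cap2B\cap\{\delta\le4t\}\big).
\]
Both terms tend to zero, because $\delta>0$ on $M\cup\Gamma$ and $\sigma(\Gamma\cap2B)<\infty$.
\end{proof}

The last lemma of this section will let us remove the difference between the potentials of two neighboring inclusions. Its proof is in the Appendix.

\begin{lemma}\label{lem:two}
Let $x_0\in M$ and $\delta=\delta(x_0)$. At most two inclusions meet $B_{1/8}(x_0)$. If $D_1$ and $D_2$ do, then the following holds.
\begin{enumerate}[(a)]
\item The function $H=P_1+P_2$ is nonnegative, $\sqrt H$ is $1$-Lipschitz, $\delta^2\le H(x_0)$, and $d_j(x_0)\le8\delta^2$ for $j=1,2$.
\item There is an affine function $\ell$ with $|\nabla\ell|\le2$ such that, for an absolute constant $C$,
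\[
|\ell(x)|\le C(|x-x_0|+\delta)^2\quad\text{in }\overline M,
\]
\[
|\partial_\nu\ell(x)+(-1)^j|\le C(|x-x_0|+\delta)^2\quad\text{a.e.\ on }\Gamma\cap\partial D_j,\quad j=1,2.
\]
\end{enumerate}
\end{lemma}

In Sections \ref{sec3}--\ref{sec6}, $x_0$ denotes a point of $M$ with $d(x_0)<1/8$, unless stated otherwise, and
\[
\delta=\delta(x_0)\in(0,9/8),\quad r=|x-x_0|,\quad M_s=M\cap B_s(x_0),\quad\Gamma_s=\Gamma\cap B_s(x_0).
\]

\section{A barrier argument}\label{sec3}

This section treats the scales above $\delta$, and it is here that the exponent $\alpha$ appears. Consider the operator
\begin{equation}\label{L}
\cL f:=\rho^2f''+n\rho f'-\frac2\gamma f,\qquad \cL\rho^b=\Big(b(b+n-1)-\frac2\gamma\Big)\rho^b .
\end{equation}
For $b>0$, the last coefficient has the sign of $b-\alpha$.

\begin{proposition}\label{prop:decay}
Let $\beta\in(0,2]$ satisfy $\beta\ne\alpha$ and $a:=\min\{\alpha,\beta\}\le1$. Let $v$ be a solution of a problem of the form \eqref{local} in $B_{1/8}(x_0)$, with
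\[
|v|\le1,\quad|\Delta v|\le1\quad\text{in }M_{1/8},\qquad|v+\gamma\partial_\nu v|\le(r+\delta)^\beta\quad\text{on }\Gamma_{1/8}.
\]
Then $|v|\le C(r+\delta)^a$ in $M_{1/8}$, where $C$ depends only on $n$, $\gamma$, and $\beta$.
\end{proposition}

Our barrier is a radial function plus a multiple of $P-P^2/\rho^2$, where $\rho$ is comparable to $r+\delta$. This profile has unit slope at the walls and becomes flat at $P=\rho^2/2$, the largest value that $P$ can take. Below that value it is increasing in $P$, so the ridges of $P$ contribute with a favorable sign, whatever their structure. Auxiliary functions with a quadratic correction across a neck were used for two insulators in \cite{Wei,DYZp}. The distance function and the inradius were used to estimate the Robin Laplacian in convex domains in \cite{KL}.

\begin{proof}
If $\beta>\alpha+1/2$, we replace $\beta$ by $\alpha+1/2$. Since $r+\delta\le5/4$, this costs at most a factor $2$ in the boundary inequality. Thus we may assume that $a\le\beta\le a+1/2$.

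\textbf{Step 1: Definition of the barrier.}
Put $t=(r^2+\delta^2)^{1/2}$ and $\rho=t+\delta$. Then $r+\delta\le\rho\le2(r+\delta)$ and $\rho\le2t$. By \eqref{thin}, and by \eqref{key} with $y=x_0$,
\begin{equation}\label{rho1}
0\le2P\le\rho^2\quad\text{in }\overline M,\qquad\partial_\nu\rho\ge-\frac{r^2}{2t}\ge-\frac\rho2\quad\text{on }\Gamma .
\end{equation}
Since $|\nabla\rho|^2=1-\delta^2/t^2$ and $\Delta\rho=(n-1+\delta^2/t^2)/t$, we also have
\begin{equation}\label{rho2}
\big||\nabla\rho|^2-1\big|+\big|\rho\Delta\rho-(n-1)\big|\le C\delta/\rho .
\end{equation}

Let $\kappa=(2+2/\gamma)/|\beta(\beta+n-1)-2/\gamma|$, and set
\[
f_0(\rho)=\begin{cases}\kappa\rho^\beta&\text{if }\beta<\alpha,\\ \rho^\alpha-\kappa\rho^\beta&\text{if }\beta>\alpha.\end{cases}
\]
By \eqref{L}, $\cL f_0=-(2+2/\gamma)\rho^\beta$. The leading term of $f_0$ is a positive multiple of $\rho^a$, and $a(a+n-2)>0$. Hence there is $\rho_0\in(0,1/8)$ such that
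\begin{equation}\label{f0}
f_0\ge\rho^a/C,\qquad f_0'\ge0,\qquad\rho^2f_0''+(n-1)\rho f_0'\ge0\qquad\text{for }0<\rho\le\rho_0 .
\end{equation}
For a constant $A>0$ to be chosen, define
\[
f=f_0+A\delta^a,\qquad g=\frac{f-\rho^\beta}{\gamma}-\frac{\rho f'}2 .
\]
The equation for $f_0$ can be rewritten as
\begin{equation}\label{g}
2g=\rho^2f''+(n-1)\rho f'+2\rho^\beta+\frac2\gamma A\delta^a .
\end{equation}
In particular, $g\ge0$ for $\rho\le\rho_0$. The barrier is
\[
w=W(\rho,P):=f(\rho)+Z(\rho,P),\qquad Z(\rho,P):=g(\rho)\Big(P-\frac{P^2}{\rho^2}\Big).
\]
We consider it in the intersection of $M$ with the ball $\{\rho<\rho_0\}\subset B_{1/8}(x_0)$. There $w$ is Lipschitz, and \eqref{rho1} gives
\[
w\ge f,\qquad W_P=g\,(1-2P/\rho^2)\ge0 .
\]

\textbf{Step 2: The differential inequalities.}
Let $\zeta\ge0$ be a test function in this ball. We write
\[
\nabla w\cdot\nabla\zeta=W_\rho\nabla\rho\cdot\nabla\zeta+\nabla P\cdot\nabla(W_P\zeta)-\zeta\,\nabla P\cdot\nabla(W_P).
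\]
We integrate the first term by parts and apply \eqref{green} to the second, which is allowed because $W_P\ge0$. On $\Gamma$ we have $P=0$, so that $w=f$, $W_\rho=f'$, and $W_P=g$. It follows that
\begin{equation}\label{weakw}
\int_M\nabla w\cdot\nabla\zeta\ge-\int_MJ\zeta+\int_\Gamma(f'\partial_\nu\rho-g)\zeta,
\end{equation}
where
\[
J:=W_\rho\Delta\rho+W_{\rho\rho}|\nabla\rho|^2+2W_{\rho P}\nabla\rho\cdot\nabla P+W_{PP}|\nabla P|^2+nW_P .
\]
By \eqref{rho1}, \eqref{f0}, and the definition of $g$,
\begin{equation}\label{bdry}
w+\gamma(f'\partial_\nu\rho-g)\ge f-\gamma\Big(\frac{\rho f'}2+g\Big)=\rho^\beta\quad\text{on }\Gamma .
\end{equation}

To estimate $J$, put $S=\rho^a+A\delta^a$. With constants independent of $A$, we have $|g|+\rho|g'|+\rho^2|g''|\le CS$. Since $0\le2P\le\rho^2$, this gives
\[
\rho^{-1}|Z_\rho|+|Z_{\rho\rho}|+|Z_P|+\rho|Z_{\rho P}|\le CS,\qquad Z_{PP}=-2g/\rho^2 .
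\]
Also $1\le|\nabla P|^2\le2$ by \eqref{eik}, and $\rho|f'|+\rho^2|f''|\le C\rho^a$. Using \eqref{rho2}, and then \eqref{g} and $\delta\rho^{a-1}\le\delta^a$, we obtain
\begin{align*}
\rho^2J&\le\rho^2f''+(n-1)\rho f'-2g+C\delta\rho^{a-1}+C\rho S\\
&\le-2\rho^\beta-\frac2\gamma A\delta^a+C_1\big(\delta^a+\rho^{a+1}+\rho A\delta^a\big),
\end{align*}
where $C_1$ is independent of $A$. We take $A=\gamma C_1$ and decrease $\rho_0$ so that $C_1\rho_0\le1/\gamma$ and $C_1\rho_0^{1/2}\le1$. Since $\beta\le a+1/2$, we get $\rho^2J\le-\rho^\beta$, and hence $J\le-1$. Together with \eqref{weakw} and \eqref{bdry}, this shows that
\[
\Delta w\le-1,\qquad w+\gamma\partial_\nu w\ge\rho^\beta
\]
in the weak sense.

\textbf{Step 3: Comparison.}
By \eqref{f0}, we can choose $K\ge2$, depending only on $n$, $\gamma$, and $\beta$, such that $Kw\ge2$ where $\rho=\rho_0$. Lemma \ref{lem:comp}, applied to $\pm v-Kw$, gives $|v|\le Kw\le C\rho^a$ in $M\cap\{\rho<\rho_0\}$. At points where $\rho\ge\rho_0$, the conclusion follows from $|v|\le1$. This also covers the case in which the ball $\{\rho<\rho_0\}$ is empty.
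\end{proof}

\section{A doubling of variables argument}\label{sec4}

We now work in $B_{\delta/32}(x_0)$. By Lemma \ref{lem:star}, $\partial M$ is Lipschitz in a neighborhood of the closure of this ball, but we have no bound on its Lipschitz character. In this section, all constants $C$ depend only on $n$.

Gradient bounds for the Neumann problem in convex domains are well known; see \cite{Maz}. The next lemma shows that \eqref{star} can replace convexity, however thin the domain is. We use the method of Ishii and Lions \cite{IL}.

\begin{lemma}\label{lem:lip}
Let $0<s\le\delta/32$. Suppose that $v\in H^1(M_s)\cap C^2(M_s)$, that $v$ and $\Delta v$ are bounded, and that $\partial_\nu v=0$ weakly on $\Gamma_s$. Then
\[
|v(x)-v(y)|\le C\big(s^{-1}\|v\|_{L^\infty(M_s)}+s\|\Delta v\|_{L^\infty(M_s)}\big)|x-y|\quad\text{for }x,y\in M_{s/2}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The auxiliary function.}
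We rescale $B_s(x_0)$ to $B_1$, keep the notation $M$, $\Gamma$, $v$, and normalize so that $|v|\le1$ and $|\Delta v|\le1$. By \eqref{key} and \eqref{star}, there is a point $y_*$ with $|y_*|\le1/8$ such that
\begin{equation}\label{scaled}
\nu(x)\cdot(x-y)\ge-\frac s2|x-y|^2,\qquad\nu(x)\cdot(x-y_*)\ge s
\end{equation}
for a.e.\ $x\in\Gamma\cap B_1$ and all $y\in\overline M$. Since the boundary is Lipschitz, $v$ is continuous on $\overline M\cap B_1$ by the De Giorgi--Nash theorem. We use this fact only qualitatively.

Set
\[
\omega(t)=t-\tfrac14t^{3/2},\qquad\psi(x)=|x-y_*|^2,\qquad\chi(x)=2^{10}\big(|x-y_*|-\tfrac58\big)_+^3 .
\]
On $(0,2]$ we have $\omega\ge t/2$ and $0\le t\omega'\le\omega\le t$. The function $\chi$ is $C^2$, vanishes in $B_{1/2}$, and is at least $2$ on $\partial B_{7/8}$. Let
\[
\phi(x,y)=L\,\omega(|x-y|)\,e^{\psi(x)+\psi(y)}+\chi(x)+\chi(y).
\]
It suffices to show that $v(x)-v(y)\le\phi(x,y)$ for $x,y\in\overline M\cap\overline{B_{7/8}}$ when $L=L(n)$ is large. Suppose instead that $v(x)-v(y)-\phi(x,y)$ has a positive maximum at $(\bar x,\bar y)$. Then $\bar x,\bar y\in B_{7/8}$ and $0<\bar t:=|\bar x-\bar y|<4/L$.

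\textbf{Step 2: Neither point lies on the boundary.}
Suppose that $\bar x\in\partial M$, and put $\phi_0=\phi(\cdot,\bar y)$. By \eqref{scaled}, $\partial_\nu\chi\ge0$, and there is $\kappa>0$ such that
\[
\partial_\nu\phi_0(x)\ge Le^{\psi(x)+\psi(\bar y)}\Big(-\frac s2+2s\Big)\omega(|x-\bar y|)\ge\kappa
\]
for a.e.\ $x\in\Gamma$ near $\bar x$. Let $p$ be the signed distance to a ball that lies outside $M$ and touches $\partial M$ at $\bar x$. Then $p\ge0$ in $\overline M$, $p(\bar x)=0$, and $|\nabla p|=1$ near $\bar x$. Define
\[
\phi_1=\phi_0+\tfrac\kappa2p-Kp^2+|x-\bar x|^2 .
\]
We choose $K$ large and then $\tau$ small, so that in $\overline M\cap B_\tau(\bar x)$,
\[
\Delta\phi_1\le-2,\qquad\partial_\nu\phi_1\ge0\ \text{ on }\Gamma,\qquad\phi_1\ge\phi_0+|x-\bar x|^2 .
\]
Then $\zeta=\big(v-\phi_1-(v-\phi_1)(\bar x)+\tau^2/4\big)_+$ vanishes in $B_\tau(\bar x)\setminus B_{\tau/2}(\bar x)$ and is positive near $\bar x$. Testing the equation for $v-\phi_1$ with $\zeta$ gives $\int_M(|\nabla\zeta|^2+\zeta)\le0$, which is impossible. The same argument, applied to $-v$, shows that $\bar y\notin\partial M$.

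\textbf{Step 3: The interior inequality.}
Choose orthonormal coordinates in which $\bar x-\bar y=\bar te_1$, and let
\[
\mathcal A=(\partial_{x_1}-\partial_{y_1})^2+\sum_{i=2}^n(\partial_{x_i}+\partial_{y_i})^2 .
\]
At $(\bar x,\bar y)$ we have $\mathcal A\,\omega(|x-y|)=4\omega''(\bar t)=-\frac34\bar t^{-1/2}$. The factor $e^{\psi(x)+\psi(y)}$ is at least $1$ and is bounded in $C^2$, and $|\omega|+|\omega'|\le C$. Since $(\bar x,\bar y)$ is an interior maximum,
\[
-2\le\Delta v(\bar x)-\Delta v(\bar y)\le\mathcal A\phi(\bar x,\bar y)\le L\big(C-\tfrac34\bar t^{-1/2}\big)+C .
\]
As $\bar t<4/L$, this fails for large $L$.
\end{proof}

We pass to nonzero Neumann data by a telescoping sum, as in Wang's proof of the Schauder estimates \cite{Wang}.

\begin{proposition}\label{prop:small}
Let $s_i=2^{-i}\delta/32$ for $i\ge0$. Let $v\in H^1(M_{s_0})$ be a bounded weak solution of $\Delta v=F$ in $M_{s_0}$ and $\partial_\nu v=G$ on $\Gamma_{s_0}$, where $F$ and $G$ are bounded. Put
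\[
E_i=s_i\|F\|_{L^\infty(M_{s_0})}+\frac{s_i}{d(x_0)+\delta s_i}\|G\|_{L^\infty(\Gamma_{s_i})} .
\]
Then, for $m\ge0$ and $x\in M_{s_m/2}$,
\begin{equation}\label{tele}
|v(x)-v(x_0)|\le Cs_m\Big(\delta^{-1}\|v\|_{L^\infty(M_{s_0})}+\sum_{i=0}^mE_i\Big).
\end{equation}
In particular, $|\nabla v(x_0)|\le C\big(\delta^{-1}\|v\|_{L^\infty(M_{s_0})}+\sum_{i\ge0}E_i\big)$.
\end{proposition}

\begin{proof}
By the Lax--Milgram theorem, the problem
\[
\Delta w_i-s_i^{-2}w_i=F\quad\text{in }M_{s_i},\qquad\partial_\nu w_i=G\quad\text{on }\Gamma_{s_i}
\]
has a weak solution in the $H^1(M_{s_i})$-closure of $C_c^\infty(B_{s_i}(x_0))$. The zeroth-order term is needed because $M_{s_i}$ may be a closed pore. By \eqref{star}, the nonnegative function
\[
b_i=s_i^2\|F\|_{L^\infty}+\frac{\|G\|_{L^\infty(\Gamma_{s_i})}}{2q_{s_i}}\big(|x-y_{s_i}|^2+2ns_i^2\big)
\]
satisfies $\Delta b_i-s_i^{-2}b_i\le-|F|$ in $M_{s_i}$ and $\partial_\nu b_i\ge|G|$ on $\Gamma_{s_i}$. Testing with $(\pm w_i-b_i)_+$, we find that $|w_i|\le b_i\le Cs_iE_i$.

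In $M_{s_m}$, we write
\[
v=(v-w_0)+\sum_{i=1}^m(w_{i-1}-w_i)+w_m .
\]
The functions $v-w_0$ and $w_{i-1}-w_i$ have zero Neumann data on $\Gamma_{s_0}$ and $\Gamma_{s_i}$, respectively. Their Laplacians are $-s_0^{-2}w_0$ and $s_{i-1}^{-2}w_{i-1}-s_i^{-2}w_i$. These are bounded and locally H\"older continuous, so the functions are $C^2$ in the interior. By Lemma \ref{lem:lip}, their Lipschitz constants in $M_{s_m/2}$ are at most $C(\delta^{-1}\|v\|_{L^\infty}+E_0)$ and $C(E_{i-1}+E_i)$. Adding these bounds and the bound for $w_m$ proves \eqref{tele}. The gradient estimate follows by taking $|x-x_0|=s_m/4$ and letting $m\to\infty$.
\end{proof}

Remark \ref{rem:ins} follows from Lemma \ref{lem:lip} with $s=\delta/32$ and from $\delta\ge\sqrt{2d(x_0)}$. At points where $d\ge1/8$, it is the usual interior estimate.

\section{Proof of Theorem \ref{thm1}}\label{sec5}

We combine the two previous sections. With Theorem \ref{thm2} in mind, we allow each $U_j$ to be a function on $\partial D_j$.

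\begin{proposition}\label{prop:main}
Let $\beta$ and $a$ be as in Proposition \ref{prop:decay}. Let $u$ solve \eqref{local} in $B_{1/8}(x_0)$ with $|u|,|F|,|U_j|\le1$ and
\[
|U_j(x)-U_j(y)|\le|x-y|^\beta\quad\text{for }x,y\in\partial D_j\cap B_{1/8}(x_0).
\]
There is an affine function $\lambda$ with $|\nabla\lambda|\le C$ such that $v=u-\lambda$ satisfies
\begin{equation}\label{v1}
|v+\gamma\partial_\nu v|\le C(r+\delta)^\beta\quad\text{on }\Gamma_{1/8},\qquad|v|\le C(r+\delta)^a\quad\text{in }M_{1/8},
\end{equation}
\begin{equation}\label{v2}
|v(x)-v(x_0)|\le C\delta^{a-1}r\log(2+\delta/r)\quad\text{in }M_{\delta/32},
\end{equation}
\begin{equation}\label{v3}
|\nabla v(x_0)|\le C\delta^{a-1}\log\big(2+\delta^2/d(x_0)\big).
\end{equation}
Here $C$ depends only on $n$, $\gamma$, and $\beta$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:two}, one or two inclusions meet $B_{1/8}(x_0)$. For each of them, let $z_j$ be a point of $\partial D_j$ nearest to $x_0$. Then $|x-z_j|\le2r$ for $x\in\partial D_j$. If only $D_1$ meets the ball, we take $\lambda=U_1(z_1)$. If $D_1$ and $D_2$ do, we take
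\[
\lambda=\frac{U_1(z_1)+U_2(z_2)}2+\frac{U_1(z_1)-U_2(z_2)}{2\gamma}\,\ell ,
\]
with $\ell$ from Lemma \ref{lem:two}. In both cases,
\[
|\lambda+\gamma\partial_\nu\lambda-U_j(z_j)|\le C(r+\delta)^2\quad\text{on }\Gamma_{1/8}\cap\partial D_j .
\]
This gives the first estimate in \eqref{v1}, and Proposition \ref{prop:decay} gives the second.

Since $a\le\beta$, it follows that $|v|\le C\delta^a$ in $M_{\delta/32}$ and $|\partial_\nu v|\le C\delta^a$ on $\Gamma_{\delta/32}$. Thus, in Proposition \ref{prop:small},
\[
E_i\le s_i+C\delta^{a-1}\min\big\{1,\,2^{-i}\delta^2/d(x_0)\big\},
\]
and therefore
\[
\sum_{i=0}^mE_i\le C\delta^{a-1}\min\big\{m+1,\ \log\big(2+\delta^2/d(x_0)\big)\big\}.
\]
This proves \eqref{v3}. It also proves \eqref{v2} for $r<\delta/64$, if we choose $m$ with $s_m/4\le r<s_m/2$. For $r\ge\delta/64$, estimate \eqref{v2} follows from \eqref{v1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
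We may assume that $R=\Lambda=1$. We take $\beta=2$ if $\alpha\le1$, and $\beta=1$ if $\alpha>1$. Then $a=\min\{\alpha,1\}$. Let $x_0,x\in M\cap B_1$. The bounds for $|u(x)-u(x_0)|$ are trivial if $r\ge1/16$, and all the assertions follow from interior estimates if $d(x_0)\ge1/8$. So we assume that $r<1/16$ and $d(x_0)<1/8$, and we apply Proposition \ref{prop:main}.

If $r\ge\delta/32$, then \eqref{v1} gives $|u(x)-u(x_0)|\le Cr^a$. If $r<\delta/32$, then \eqref{v2} gives
\[
|u(x)-u(x_0)|\le Cr+Cr^a(r/\delta)^{1-a}\log(2+\delta/r).
\]
Hence, in both cases,
\begin{equation}\label{holder}
|u(x)-u(x_0)|\le\begin{cases}Cr^a&\text{if }a<1,\\ Cr\log(2+1/r)&\text{if }a=1.\end{cases}
\end{equation}
Next, put $T=\delta^2/d(x_0)$. By \eqref{thin}, $2\le T\le2/d(x_0)$. Estimate \eqref{v3} reads
\[
|\nabla u(x_0)|\le C+C\,d(x_0)^{\frac{a-1}2}\,T^{\frac{a-1}2}\log(2+T).
\]
If $a<1$, then $T^{(a-1)/2}\log(2+T)\le C$, and we obtain \eqref{est1}. If $a=1$, we obtain \eqref{est2}.
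\end{proof}

Note that the derivation of \eqref{holder} is valid for every $\beta$ allowed in Proposition \ref{prop:main}.

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $N=1$, and let $D_1$ be the union of all open balls of radius $R$ that are disjoint from $G$. Then $G\subset M$ and $\partial G\subset\overline{D_1}$. Thus $G$ is a union of components of $M$, and $d=\dist(\cdot,\partial G)$ in $G$. Each point of $\Gamma$ has a neighborhood whose intersection with $M$ is connected, and hence is either contained in $G$ or disjoint from $G$. Therefore the extension of $u$ by zero to $M$ solves \eqref{local} with $U_1=0$ in every ball, and Theorem \ref{thm1} applies.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

We use the following classical facts, in which the constants depend only on $n$, $R_0$, and the indicated exponent and radii. Under \eqref{H} and \eqref{H2}, each $D_j$ is a uniformly $C^{1,1}$ domain, and $\nu$ is Lipschitz on $\partial D_j$. The function $d_j$ is $C^{1,1}$ in $\{0<d_j<R_0/2\}$ up to $\partial D_j$, where $\nabla d_j=-\nu$; see \cite[Section 4]{Fed}. On either side of $\partial D_j$, a bounded harmonic function satisfies a local $C^\theta$ estimate for small $\theta>0$ if its Neumann data are bounded, and a local $C^{1,\theta}$ estimate if its Neumann data are $C^\theta$; see \cite[Chapter 5]{Lie}.

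\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $R=1$ and $|u|\le1$. Let $U_j$ be the trace of $u$ on $\partial D_j$ from the inside. Then $u|_M$ solves \eqref{local} with $F=0$.

\textbf{Step 1: Estimates in the inclusions.}
If $k_j<\infty$, the Neumann data of $u|_{D_j}$ are bounded by $2/(\gamma k_0)$. Hence $u$ is bounded in $C^\theta(D_j\cap B_{7/4})$ for some $0<\theta<\min\{\alpha,1\}$. By \eqref{holder} with $\beta=\theta$ and interior estimates, $u$ is bounded in $C^\theta(M\cap B_{3/2})$. Therefore the Neumann data on both sides of $\partial D_j\cap B_{3/2}$ are bounded in $C^\theta$, and $u$ is bounded in $C^{1,\theta}(D_j\cap B_{5/4})$. This proves the last assertion of the theorem. It also shows that the $U_j$ are uniformly Lipschitz in $B_{5/4}$.

\textbf{Step 2: Reduction to a gap between two inclusions.}
Let $x_0\in M\cap B_1$, and let $h_0\in(0,1/8)$ be a small constant depending only on $R_0$. If $h(x_0)\ge h_0$, then at most one inclusion meets $B_{h_0}(x_0)$, and the classical estimates give $|\nabla u(x_0)|\le C$.

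Suppose that $h(x_0)<h_0$, and let $D_1$ and $D_2$ be the two nearest inclusions. By Lemma \ref{lem:two}(a),
\begin{equation}\label{hdelta}
h(x_0)/8\le\delta^2\le H(x_0)\le3h(x_0).
\end{equation}
We fix $h_0$ so small that this forces $d_1,d_2<\min\{1,R_0/2\}$ in $B_{\delta/32}(x_0)$. In that ball $\sqrt H\ge31\delta/32$, and so
\begin{equation}\label{width}
d_1+d_2\ge\tfrac23H\ge\delta^2/2\quad\text{in }M_{\delta/32}.
\end{equation}
We apply Proposition \ref{prop:main} to a fixed multiple of $u$, with $\beta=1$ if $\alpha\ne1$, and with $\beta=2$ if $\alpha=1$ and all $k_j=\infty$. Then $a=\min\{\alpha,1\}$. In view of \eqref{hdelta}, it remains to prove that $|\nabla v(x_0)|\le C\delta^{a-1}$.

\textbf{Step 3: Removal of the logarithm.}
On $\partial D_j$ we have $\partial_\nu v=(\Phi_j-v)/\gamma$, where $\Phi_j=U_j-\lambda-\gamma\partial_\nu\lambda$ has Lipschitz constant at most $C$. Let $z_j$ be as in the proof of Proposition \ref{prop:main}, and put
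\[
g_j=\big(\Phi_j(z_j)-v(x_0)\big)/\gamma,\qquad j=1,2 .
\]
Since $|z_j-x_0|\le8\delta^2$, estimate \eqref{v1} gives $|g_j|\le C\delta^a$. By \eqref{v2} and $|x-z_j|\le2r$,
\begin{equation}\label{freeze}
|\partial_\nu v-g_j|\le C\delta^a(r/\delta)^{1/2}\quad\text{on }\Gamma_{\delta/32}\cap\partial D_j .
\end{equation}
Define
\[
\psi_1=\frac{d_1d_2^2}{(d_1+d_2)^2},\qquad\psi_2=\frac{d_2d_1^2}{(d_1+d_2)^2}.
\]
Then $\partial_\nu\psi_j=-1$ on $\partial D_j$, and $\nabla\psi_j=0$ on the boundary of the other inclusion. Both functions are homogeneous of degree one in $(d_1,d_2)$. Hence \eqref{width} gives
\[
|\psi_j|+|\nabla\psi_j|\le C,\qquad|\nabla^2\psi_j|\le C\delta^{-2}\quad\text{in }M_{\delta/32}.
\]
The function $\tilde v=v+g_1\psi_1+g_2\psi_2$ therefore satisfies $|\tilde v|\le C\delta^a$ and $|\Delta\tilde v|\le C\delta^{a-2}$ in $M_{\delta/32}$, and $\partial_\nu\tilde v=\partial_\nu v-g_j$ on $\partial D_j$. We apply Proposition \ref{prop:small} to $\tilde v$. By \eqref{freeze}, now $E_i\le C2^{-i/2}\delta^{a-1}$, which is summable. Thus $|\nabla\tilde v(x_0)|\le C\delta^{a-1}$, and the same bound holds for $\nabla v(x_0)$.
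\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $R=1$, and let $I[u;B]$ be the energy \eqref{energy} with the integrals restricted to $B$. By Fubini's theorem and translation, it suffices to show that $|\nabla u|\le C$ in $M\cap B_1$ whenever $B_6\subset\Omega$ and $I[u;B_6]\le1$.

Extend $u$ by $U_j$ in $D_j$, and subtract its mean over $B_6$. By Lemma \ref{lem:green} and the Cauchy--Schwarz inequality, the total variation of $u$ in $B_6$ satisfies
\[
\int_{M\cap B_6}|\nabla u|+\int_{\Gamma\cap B_6}|u-U|\le C .
\]
The Poincar\'e inequality in $BV$ gives $\|u\|_{L^1(B_6)}\le C$. Each inclusion that meets $B_4$ contains a unit ball lying in $B_6$. Hence $|U_j|\le K$ for all these inclusions, with $K\le C$.

We bound $u$ in the matrix by Moser iteration, as in \cite{Dan}. Let $z=(\pm u-K)_+$ in $M$, let $\eta\in C_c^\infty(B_4)$, and let $q\ge1$. Testing the equation with $\eta^2z^{2q-1}$ gives
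\[
\int_M\eta^2|\nabla z^q|^2+\int_\Gamma\eta^2z^{2q}\le Cq^2\int_Mz^{2q}|\nabla\eta|^2 .
\]
The Sobolev inequality in $BV(\bR^n)$, applied to $\eta^2z^{2q}$ extended by zero, then yields
\[
\|\eta^2z^{2q}\|_{L^{n/(n-1)}(M)}\le Cq^2\int_Mz^{2q}\big(\eta^2+|\nabla\eta|^2\big).
\]
The usual iteration gives $\sup_{M\cap B_2}z\le C\|z\|_{L^1(M\cap B_4)}\le C$. So $|u|\le C$ in $B_2$, and \eqref{est3} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec7}

For two touching balls, the barrier of Section \ref{sec3} is exact to leading order.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $R=1$ and $\rho=|x|$. Then $M=\{2|x_n|<\rho^2\}$ and $\Gamma=\partial M\setminus\{0\}$. Put
\[
Y:=P-\frac{P^2}{\rho^2}=\frac{\rho^2}4-\frac{x_n^2}{\rho^2}.
\]
On $\Gamma$ we have $\nu=\pm e_n-x$, so that $Y=0$, $\partial_\nu Y=-1$, and $\partial_\nu\rho=-\rho/2$. Define
\[
f_\pm=\rho^\alpha\pm\rho^{\alpha+1},\qquad g_\pm=\frac{f_\pm}\gamma-\frac{\rho f_\pm'}2,\qquad w_\pm=f_\pm+g_\pm Y .
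\]
Then $w_\pm+\gamma\partial_\nu w_\pm=0$ on $\Gamma$. Since $|x_n|\le\rho^2/2$ in $M$, we have $\Delta(g_\pm Y)=-2g_\pm/\rho^2+O(\rho^\alpha)$ there. By \eqref{L},
\[
\rho^2\Delta w_\pm=\cL f_\pm+O(\rho^{\alpha+2})=\pm(2\alpha+n)\rho^{\alpha+1}+O(\rho^{\alpha+2}).
\]
Hence, for a small $\rho_0$, we have $\Delta w_+>0>\Delta w_-$ and $\rho^\alpha/2\le w_\pm\le2\rho^\alpha$ in $M\cap B_{\rho_0}$.

Let $u$ minimize $\int_{M\cap B_3}|\nabla u|^2+\gamma^{-1}\int_\Gamma u^2$ subject to $u=1$ on $\partial B_3$. Then $0\le u\le1$, and $u$ solves \eqref{local} with $F=0$ and $U=0$. By the strong maximum principle and Hopf's lemma, $u$ is positive on $(\overline M\cap B_3)\setminus\{0\}$. For large $C$, Lemma \ref{lem:comp} therefore applies in $B_{\rho_0}$ to $C^{-1}w_+-u$ and to $u-Cw_-$. This gives the two-sided bound for $u$.

It follows that $u$ is not H\"older continuous with any exponent greater than $\alpha$. Moreover, for a small fixed $\kappa>0$ and all small $t$, we have $u(te_1)-u(\kappa te_1)\ge t^\alpha/C$. By the mean value theorem, the segment $[\kappa te_1,te_1]$ contains a point where $|\nabla u|\ge t^{\alpha-1}/C$. On this segment $d$ is comparable to $t^2$. Thus $|\nabla u|\ge d^{(\alpha-1)/2}/C$ along a sequence of points tending to the origin.
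\end{proof}

\appendix
\section{}

Here we prove the geometric lemma stated at the end of Section \ref{sec2}.

\begin{proof}[Proof of Lemma \ref{lem:two}]
If three inclusions met $B_{1/8}(x_0)$, there would be three centers $c_1,c_2,c_3$ within $9/8$ of $x_0$ and at mutual distances at least $2$. This is impossible, since it would give
\[
12\le\sum_{i<j}|c_i-c_j|^2\le3\sum_i|c_i-x_0|^2\le9\cdot\frac{81}{64}<12 .
\]

(a) For $c_1\in\cC_1$ and $c_2\in\cC_2$, put
\[
p_j(x)=\frac{|x-c_j|^2-1}2,\qquad m=\frac{c_1+c_2}2,\qquad e=\frac{c_1-c_2}2 .
\]
Then $|e|\ge1$ and
\begin{equation}\label{psum}
p_1+p_2=|x-m|^2+|e|^2-1 .
\end{equation}
Thus $p_1+p_2\ge0$, and $\sqrt{p_1+p_2}$ is $1$-Lipschitz. Taking the minimum over $c_1$ and $c_2$, we see that $H\ge0$ and that $\sqrt H$ is $1$-Lipschitz. Since $2P\le H$, it follows from \eqref{delta} that $\delta^2\le H(x_0)$.

Now let $t=d_j(x_0)<1/8$, let $c$ be a point of $\cC_j$ nearest to $x_0$, and put $s=t/2$ and $y=x_0+s(c-x_0)$. Then $|y-x_0|\le9t/16$, and so $P_j(y)\ge d_j(y)\ge t/4$. For $b\in\cC\setminus\cC_j$,
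\begin{align*}
|y-b|^2&=(1-s)|x_0-b|^2+s|c-b|^2-s(1-s)|x_0-c|^2\\
&\ge1-s+4s-\tfrac{81}{64}s\ge1+s .
\end{align*}
Hence $P(y)\ge t/4$, and $\delta\ge\sqrt{t/2}-t\ge\sqrt{t/8}$. This proves (a). It also shows that $H(x_0)\le17\delta^2$.

(b) Let $c_j$ be a point of $\cC_j$ nearest to $x_0$, and define
\[
\ell=\frac{p_2-p_1}2=e\cdot(x-m),\qquad\tau=|x-x_0|+5\delta .
\]
Then $|\nabla\ell|=|e|\le9/8$, and $p_1+p_2\le\tau^2$ by the proof of (a). In $\overline M$, both $p_1$ and $p_2$ are nonnegative, so $|\ell|\le\tau^2/2$ there. By \eqref{psum}, $|x-m|\le\tau$ and $0\le|e|^2-1\le\tau^2$.

For a.e.\ $x\in\Gamma\cap\partial D_1$, we have $x+\nu\in\cC_1$, and so $|\nu+(x-c_2)|\ge2$. The parallelogram identity gives
\[
|\nu-(x-c_2)|^2\le2+2|x-c_2|^2-4=4p_2(x)\le4\tau^2 .
\]
Since $x-c_2=(x-m)+e$, we get $|\nu-e|\le3\tau$. Therefore
\[
2|\partial_\nu\ell-1|=\big||e|^2-1-|\nu-e|^2\big|\le9\tau^2 .
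\]
Exchanging the two inclusions replaces $\ell$ by $-\ell$ and gives the estimate on $\Gamma\cap\partial D_2$.
\end{proof}

\end{document}
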